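\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Mean Width and the Number of Facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n$-dimensional polytope $P\subset B_2^n$, $n\ge2$, with $N$ facets and mean width $M^*(P)$. We give one short argument which shows, for an absolute constant $c>0$:
\begin{enumerate}
\item For $N\le e^n$,
\[ M^*(P)\le 1-\frac{c}{\log(eN/n)}. \]
\item For every $N$,
\[ M^*(P)\le 1-\frac cn N^{-\frac2{n-1}}. \]
\end{enumerate}
The second bound is due to Milo. He proved the first with the logarithm squared, and conjectured the form above.
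\end{abstract}

\section{Introduction}

Let $n\ge2$, and let $P$ be a polytope with nonempty interior, contained in the Euclidean unit ball $B_2^n$. Its \textsl{support function} and \textsl{mean width} are
\[ h_P(x)=\max_{y\in P}\langle x,y\rangle,\qquad M^*(P)=\int_{S^{n-1}}h_P\,d\sigma, \]
where $\sigma$ is the uniform probability measure on the sphere. We write $u_1,\ldots,u_N$ for the outer unit normals to the facets of $P$, so that $N>n$, and we put
\[ \delta=1-M^*(P). \]
Motivated by the role of $M^*$ in Dvoretzky's theorem, Milo \cite{Milo} asked the following.

\begin{question}
How small can $\delta$ be for a polytope with $N$ facets?
\end{question}

With vertices in place of facets, a union bound over caps gives an answer. Facets behave differently: the cube inscribed in $B_2^n$ has just $2n$ of them, although its mean width is about $\sqrt{2/\pi}$. The main result of \cite{Milo} consists of the two estimates\footnote{We quote the first as it appears in Theorem~2.1 of \cite{Milo}. The abstract there has $N/n$ in place of $eN/n$, which is equivalent for $N\ge2n$.}
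\begin{equation}\label{eq:milo}
\delta\ge\frac{c}{\log^2(eN/n)}\quad(N\le e^n),\qquad\qquad \delta\ge\frac cnN^{-\frac2{n-1}}.
\end{equation}
They have separate proofs. The first studies the nearest point projection onto a shrunken copy of $P$, and uses an estimate for neighborhoods of subspheres. The second slices the normal cones of $P$, and passes from uniform to Gaussian measures on the slices by means of Borell's moment inequality.

Here both estimates are read off from a single statement, Proposition~\ref{prop:main}. Its proof consists of a determinant identity and a Gaussian integration by parts. The argument also removes the square in \eqref{eq:milo}, as conjectured in \cite{Milo}. No result of that paper is used, but we do borrow three ideas from it: to condition a Gaussian vector on a normal cone, to count the subspaces spanned by few normals, and to show that the normals are spread over the sphere. The new step is to choose the normals at random, by a determinantal rule. The sources of the tools are given next to the lemmas.

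We use $c$ for positive absolute constants, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $|J|$ for the cardinality of a set $J$.

\textbf{Use of AI tools.} The arguments and the text of this paper were produced by an AI model.

\section{Sampling the facet normals}

Let $G$ be a standard Gaussian vector in $\R^n$. Its direction $\theta=G/|G|$ has law $\sigma$ and is independent of $|G|$. For a set of indices $J$, let $\Pi_J$ be the orthogonal projection onto $\operatorname{span}\{u_i:i\in J\}$, with $\Pi_\emptyset=0$.

\begin{prop}\label{prop:main}
There is a random set $S\subset\{1,\ldots,N\}$, defined jointly with $G$, such that the vectors $(u_i)_{i\in S}$ are linearly independent and
\begin{align}
\E\bigl[\,|\Pi_S\theta|^2\,\big|\,G\,\bigr]&\ge\frac{|G|^2}{n+|G|^2},\label{eq:captures}\\
\E\bigl[\,|S|-|\Pi_S\theta|^2\,\bigr]&\le20n\delta.\label{eq:small}
\end{align}
\end{prop}

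Informally, the span of the chosen normals captures a fixed share of $\theta$, while its dimension is at most about $1+20n\delta$. If $n\delta$ is large, this is possible only when there are many subspaces to choose from. If $n\delta$ is small, then $S$ is typically empty or a single normal, and that normal is nearly parallel to $\theta$.

We first work in one simplicial cone. Suppose that $u_1,\ldots,u_n$ form a basis, and let $K$ be the cone they generate. For $x=\sum_{i=1}^n\lambda_iu_i\in\R^n$, define the $n\times n$ matrices
\[ A=A(x)=[\,\lambda_1u_1\ \cdots\ \lambda_nu_n\,],\qquad R=R(x)=(I+AA^T)^{-1}. \]
For $x\in\operatorname{int}K$, let $\mu_x$ be the probability measure on subsets $J\subset\{1,\ldots,n\}$ proportional to the Gram determinant
\[ g(J)=\det\bigl(\langle\lambda_iu_i,\lambda_ju_j\rangle\bigr)_{i,j\in J},\qquad g(\emptyset)=1. \]
The first lemma is a known identity for determinantal sampling; see Derezi\'nski, Khanna and Mahoney \cite[Lemma~5]{DKM}. We include the proof.

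\begin{lem}\label{lem:det}
If $S$ has law $\mu_x$, then $\E|\Pi_Sb|^2=\langle(I-R)b,b\rangle$ for every $b\in\R^n$.
\end{lem}

\begin{proof}
Expansion into principal minors gives
\[ \det(I+AA^T)=\det(I+A^TA)=\sum_Jg(J). \]
Apply the same formula to $A$ with $b$ appended as an extra column. Adding $b$ to the vectors indexed by $J$ multiplies their Gram determinant by $|b-\Pi_Jb|^2$, so
\[ \det(I+AA^T+bb^T)=\sum_Jg(J)\bigl(1+|b-\Pi_Jb|^2\bigr). \]
The left side equals $\det(I+AA^T)(1+\langle Rb,b\rangle)$. Dividing the two identities, we get $\E|b-\Pi_Sb|^2=\langle Rb,b\rangle$, which is the claim.
\end{proof}

The second lemma says that $I-R$ is small in the directions in which $K$ is thin. Its proof follows the Cram\'er--Rao argument, together with the second order Stein identity (see \cite{BZ} for the version on $\R^n$). For orientation, $(I-R)^{-1}$ is the identity plus the Hessian of the barrier $-\sum\log\lambda_i$, a matrix familiar from the regularized Dikin walk \cite{MV}.

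\begin{lem}\label{lem:parts}
Let $Z$ be a standard Gaussian vector conditioned to lie in $K$. Then, for every $b\in\R^n$,
\[ \E\langle(I-R(Z))b,b\rangle\le4\,\E\langle Z,b\rangle^2. \]
\end{lem}

\begin{proof}
Put $\xi=A^TRb$, and consider the vector field
\[ X(x)=b-Rb=A\xi=\sum_i\lambda_i\xi_iu_i. \]
Since $b=X+Rb$, we have
\begin{equation}\label{eq:energy}
\langle X,b\rangle=|X|^2+|\xi|^2.
\end{equation}
The derivative of $AA^T$ in the direction $u_j$ is $2\lambda_ju_ju_j^T$. Hence the Jacobian $DX$ satisfies $(DX)u_j=2\xi_jRu_j$, and so
\[ (DX)A=2RA\diag(\xi)=AB,\qquad\text{where }B=2(I+A^TA)^{-1}\diag(\xi). \]
In the interior of $K$ the matrix $A$ is invertible, so $DX$ is similar to $B$ and
\begin{equation}\label{eq:trace}
\tr\bigl((DX)^2\bigr)=\tr(B^2)\le\|B\|_{\HS}^2\le4|\xi|^2.
\end{equation}

We now integrate by parts. The coordinates of $X$ are rational functions with denominator $\det(I+AA^T)\ge1$. Thus $X$ is smooth on $\R^n$, and all its derivatives grow at most polynomially. Moreover, $X$ is tangent to every hyperplane $\{\lambda_i=0\}$. So is $Y=(DX)X$, the derivative of $X$ along itself. For $W\in\{X,Y\}$, write $\partial^*W=\langle x,W\rangle-\dv W$. The divergence theorem for $fWe^{-|x|^2/2}$ on $K$ has no boundary term, and gives
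\begin{equation}\label{eq:ibp}
\E\langle\nabla f,W\rangle=\E[f\,\partial^*W]
\end{equation}
whenever $f$ is smooth and $f,\nabla f$ have polynomial growth. Here and below, functions are evaluated at $Z$. In particular, $\E\,\partial^*Y=0$.

Since $\dv Y=\tr((DX)^2)+\langle\nabla\dv X,X\rangle$, the product rule gives
\[ \langle\nabla\partial^*X,X\rangle=|X|^2+\tr\bigl((DX)^2\bigr)+\partial^*Y. \]
Take $W=X$ and $f=\partial^*X$ in \eqref{eq:ibp}. By \eqref{eq:trace} and \eqref{eq:energy},
\[ \E(\partial^*X)^2=\E\bigl[|X|^2+\tr\bigl((DX)^2\bigr)\bigr]\le4\,\E\langle X,b\rangle. \]
Finally, take $W=X$ and $f(x)=\langle x,b\rangle$. By Cauchy--Schwarz,
\[ \bigl(\E\langle X,b\rangle\bigr)^2=\bigl(\E[\langle Z,b\rangle\,\partial^*X]\bigr)^2\le\E\langle Z,b\rangle^2\cdot4\,\E\langle X,b\rangle. \]
As $X=(I-R)b$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
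Triangulate the normal cone at each vertex of $P$, using only its extreme rays. This divides $\R^n$, up to a null set, into finitely many simplicial cones. Each is generated by $n$ facet normals, and on each we have $h_P=\langle v,\cdot\rangle$ for a vertex $v$. Given $G$, draw $S$ from the measure $\mu_G$ of the cone that contains $G$.

The $n$ columns of $A=A(G)$ add up to $G$, so Cauchy--Schwarz gives $AA^T\succeq GG^T/n$ as quadratic forms. Inversion reverses this order, whence
\[ \langle R\theta,\theta\rangle\le\bigl\langle(I+GG^T/n)^{-1}\theta,\theta\bigr\rangle=\frac{n}{n+|G|^2}. \]
With Lemma~\ref{lem:det}, this proves \eqref{eq:captures}.

For a unit vector $a$, let $Q_a=I-aa^T$, and note that
\begin{equation}\label{eq:hs}
\|Q_a\Pi_S\|_{\HS}^2=|S|-|\Pi_Sa|^2.
\end{equation}
For each cone, fix a unit vector $a$ such that its vertex is $v=|v|a$. From now on, $a$ is the vector belonging to the cone that contains $G$; it is a function of $\theta$. Since $|v|\le1$,
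\[ |Q_a\theta|^2=1-\langle a,\theta\rangle^2\le1-h_P(\theta)^2\le2(1-h_P(\theta)), \]
so $\E|Q_a\theta|^2\le2\delta$. Condition on the cone, apply Lemmas~\ref{lem:det} and~\ref{lem:parts}, and sum over $b$ in an orthonormal basis of $a^\perp$. Averaging over the cones, we obtain
\[ \E\|Q_a\Pi_S\|_{\HS}^2\le4\,\E|Q_aG|^2=4n\,\E|Q_a\theta|^2\le8n\delta. \]
It remains to replace $a$ by $\theta$. As $\|Q_\theta-Q_a\|_{\HS}^2=2|Q_a\theta|^2$,
\[ \E\|Q_\theta\Pi_S\|_{\HS}^2\le2\,\E\|Q_a\Pi_S\|_{\HS}^2+2\,\E\|Q_\theta-Q_a\|_{\HS}^2\le16n\delta+8\delta\le20n\delta. \]
By \eqref{eq:hs} with $\theta$ in place of $a$, this is \eqref{eq:small}.
\end{proof}

\section{The few facets case}

The following theorem implies the first estimate in \eqref{eq:milo}, because $\log(eN/n)\ge1$.

\begin{thm}\label{thm:few}
Every $n$-dimensional polytope $P\subset B_2^n$ with $N\le e^n$ facets satisfies
\[ M^*(P)\le1-\frac{c}{\log(eN/n)}. \]
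\end{thm}

\begin{proof}
Let $S$ be given by Proposition~\ref{prop:main}. By \eqref{eq:captures} and the convexity of $s\mapsto s^2/(n+s)$,
\[ \E|\Pi_SG|^2\ge\E\frac{|G|^4}{n+|G|^2}\ge\frac n2. \]
We compare this with the usual exponential moment bound for a maximum. For a fixed set $J$, the variable $|\Pi_JG|^2$ is chi-squared with at most $|J|$ degrees of freedom, so $\E e^{|\Pi_JG|^2/4}\le2^{|J|}$. With $t=n/(32N)$, it follows that
\[ \E\bigl[t^{|S|}e^{|\Pi_SG|^2/4}\bigr]\le\sum_{J\subset\{1,\ldots,N\}}(2t)^{|J|}=(1+2t)^N\le e^{n/16}. \]
Jensen's inequality now gives $\frac n8-\log(1/t)\,\E|S|\le\frac n{16}$. On the other hand, $\E|S|\le1+20n\delta$ by \eqref{eq:small}. Therefore
\[ \frac1{16\log(32N/n)}\le\frac1n+20\delta. \]
To absorb the term $1/n$, we use Theorem~\ref{thm:many} below, whose proof does not depend on this section. Since $N^{2/(n-1)}\le e^4$, it gives $1/n\le480e^4\delta$. As $\log(32N/n)\le4\log(eN/n)$, the theorem follows.
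\end{proof}

\section{The many facets case}

We turn to the second estimate in \eqref{eq:milo}.

\begin{thm}\label{thm:many}
Every $n$-dimensional polytope $P\subset B_2^n$ with $N$ facets satisfies
\[ M^*(P)\le1-\frac1{480n}N^{-\frac2{n-1}}. \]
\end{thm}

\begin{proof}
Let $\rho_i=|Q_\theta u_i|=\sqrt{1-\langle u_i,\theta\rangle^2}$ and $\rho=\min_{i\le N}\rho_i$, and let $S$ be given by Proposition~\ref{prop:main}. If $S$ contains an index $i$, then $\|Q_\theta\Pi_S\|_{\HS}\ge|Q_\theta u_i|\ge\rho$. So by \eqref{eq:hs},
\[ |S|-|\Pi_S\theta|^2\ge\rho^2\,|\Pi_S\theta|^2, \]
and this also holds when $S$ is empty. Take expectations, using \eqref{eq:captures}, \eqref{eq:small} and the independence of $\theta$ and $|G|$. With Cauchy--Schwarz, we get
\begin{equation}\label{eq:spread}
20n\delta\ge\E\rho^2\cdot\E\frac{|G|^2}{n+|G|^2}
\ge\E\rho^2\cdot\frac{(\E|G|^2)^2}{\E[\,n|G|^2+|G|^4\,]}
=\frac{n\,\E\rho^2}{2n+2}\ge\frac{\E\rho^2}{3}.
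\end{equation}

Each $\rho_i$ has density proportional to $s^{n-2}(1-s^2)^{-1/2}$ on $(0,1)$. The second factor is increasing, so $\mathbb P(\rho_i\le t)\le t^{n-1}$ for $0<t<1$. For $t=(2N)^{-1/(n-1)}$, a union bound gives $\mathbb P(\rho\le t)\le\frac12$. Hence
\[ \E\rho^2\ge\frac{t^2}2\ge\frac18N^{-\frac2{n-1}}, \]
and \eqref{eq:spread} completes the proof.
\end{proof}

\section{Tightness of the bounds}

We compare our bounds with the examples of \cite[Section~4]{Milo}. Put $L=\log(N/n)$. If $n$ and $L$ exceed suitable absolute constants and $2N\le e^n$, then the rescaled polar of a Gaussian polytope gives an example with at most $2N$ facets and $\delta=O((1+\log\log L)/L)$. Theorem~\ref{thm:few} is thus optimal up to a factor of order $\log\log L$. If $\log N$ exceeds a large constant multiple of $n$, then economical coverings of the sphere give examples which match Theorem~\ref{thm:many} up to a factor of order $\log n$.

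\textbf{Remark.} At $N\approx e^n$, Theorems~\ref{thm:few} and~\ref{thm:many} both give $\delta\ge c/n$, so the two ranges join as predicted in \cite{Milo}. We do not know whether the factors $\log\log L$ and $\log n$ can be removed from the examples.

\end{document}
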